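\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dd}{\mathrm{d}}
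\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{On the number of eigenvalues of random permutation matrices in arbitrary arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the eigenvalues of an Ewens permutation matrix of size $N$, with or without independent uniform phases on its nonzero entries, in arcs whose endpoints may depend on $N$ in any way. We compute all means and covariances up to a uniformly bounded error, in terms of Dedekind sums and best Diophantine approximations of the endpoints. We give a necessary and sufficient condition for the central limit theorem, strengthen it to a local limit theorem, and answer a question of Bahier on several mesoscopic arcs. With phases, the joint law of the counts between finitely many points of minimal separation $\delta$ is at total variation distance of exact order $1/\log(N\delta)$ from a discrete Gaussian law. Finally, we find the variance in every mesoscopic regime. It turns out that the known formula for a fixed irrational endpoint requires a Diophantine condition, which we determine.
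\end{abstract}

\section{Introduction}

\subsection{Random permutation matrices}

A cycle of length $j$ contributes the $j$-th roots of unity to the spectrum of a permutation matrix. When the nonzero entries are replaced by independent uniform points of the unit circle, one obtains a random element of the wreath product $S^1\wr\mathfrak S_N$, and each of these regular polygons is rotated at random. In both ensembles, the number of eigenvalues in an arc depends on the arithmetic of the endpoints.

For finitely many fixed arcs and uniform permutations, Wieand \cite{W1,W2} proved that the counts are asymptotically jointly Gaussian. Ben Arous and Dang \cite{BD} and Dang and Zeindler \cite{DZ} obtained related results under the Ewens measure of parameter $\theta$. Bahier \cite{B1} then considered a single \textbf{mesoscopic} arc, that is, one of length $\delta_N\to0$ with $N\delta_N\to\infty$. His main theorem states a central limit theorem with variance equivalent to $\frac\theta6\log(N\delta_N)$ for the wreath product. For $\mathfrak S_N$ it assumes that the left endpoint $\alpha$ is fixed, and gives the constant $\frac\theta6$ for irrational $\alpha$ and $\frac\theta6(1+q^{-2})$ for $\alpha=p/q$. The remark closing Section~4 of \cite{B1} proposes limiting correlations for several mesoscopic arcs and leaves their existence open.

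Later work treats the limiting microscopic point process near $1$ \cite{B2}, smooth mesoscopic statistics at $1$ \cite{BN}, and the maximum of the characteristic polynomial, for which Cook and Zeitouni \cite{CZ} control correlations through approximate integer relations between points. The count for $\mathfrak S_N$ is also an additive function of the permutation. The Berry--Esseen theorems of Manstavi\v cius \cite{M1} and Zacharovas \cite{Za} therefore give its asymptotic normality, with a rate, whenever its variance diverges. They do not evaluate this variance, and they do not give local or total variation estimates.

We go beyond these results in three directions.
\begin{itemize}
\item We remove every assumption on the arcs, and obtain all covariances with an error bounded in terms of $\theta$ alone.
\item We replace convergence in distribution by local limit theorems with rates of optimal order.
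\item We list all the behaviours of the variance in mesoscopic arcs. This also corrects the irrational case of \cite{B1}.
\end{itemize}

\subsection{Notations and main results}

Fix $\theta>0$. Constants in $\OO$, $\ll$ and $\asymp$, and positive constants called $c$ or $C$, depend only on $\theta$ and on the parameters shown as subscripts. We write $e(t)=\ee^{2i\pi t}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\psi(t)=\{t\}-\frac12$. We put $(\!(t)\!)=\psi(t)$ for $t\notin\Z$ and $(\!(t)\!)=0$ for $t\in\Z$. We put $\sg(u)=1$ for $u\ge0$ and $\sg(u)=-1$ for $u<0$.

Draw a permutation of $\{1,\dots,N\}$ with probability proportional to $\theta^{\text{number of cycles}}$, and let $a_{N,j}$ be its number of $j$-cycles. For $\alpha<\beta<\alpha+1$, the \textbf{arc} $I=(\alpha,\beta]$ is the image of this interval under $e(\cdot)$, and its length is $\beta-\alpha$. Let $X_N^I$ and $\tX_N^I$ be the numbers of eigenvalues in $I$ of the permutation matrix and of its modification by uniform phases. Let $q(I)$ be the least denominator of a rational number in $(\alpha,\beta]$.

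The \textbf{height} of $\kk=(k,l)\in\Z^2$ is $|\kk|=\max(|k|,|l|)$. We set $\lambda(k,l)=-\frac1{12kl}$ if $kl\neq0$, and $\lambda(k,l)=0$ otherwise. For $q\ge1$, $\gcd(a,b,q)=1$ and real $u,v$, we set
\[
\Delta(a,b,q;u,v)=\frac1q\sum_{r=1}^{q}\Big(\!\Big(\frac{ra}q\Big)\!\Big)\Big(\!\Big(\frac{rb}q\Big)\!\Big)+\frac{\sg(u)\,\sg(v)}{4q}.
\]

\begin{definition}
For real $x,y$ and real $M\geq1$, the \textbf{correlation at scale $M$} is defined as follows.
\begin{enumerate}
\item[(a)] Suppose that some integer $1\le q\le\sqrt M$ satisfies $\|qx\|<1/M$ and $\|qy\|<1/M$. Take the least one, and let $a,b$ be the integers nearest to $qx,qy$. Minimality gives $\gcd(a,b,q)=1$, and we put $\rho_M(x,y)=\Delta(a,b,q;x-\frac aq,y-\frac bq)$.
\item[(b)] Otherwise, take $(k,l)\ne(0,0)$ of least height with $\|kx+ly\|<1/M$, and put $\rho_M(x,y)=\lambda(k,l)$.
\end{enumerate}
Ties are broken by any fixed ordering. Finally, let
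\[
\Gamma_N(x,y)=\int_1^N\rho_M(x,y)\frac{\dd M}M,\qquad
W_N(t)=\sum_{n\ge1}\frac{\log(1+N\|nt\|)}{\pi^2n^2}.
\]
\end{definition}

\begin{theorem}\label{th:1}
Let $N\ge1$, and let $I=(x_0,x_1]$ and $J=(y_0,y_1]$ be any arcs.
\begin{enumerate}
\item For the symmetric group,
\begin{align*}
\E(X_N^I)&=N(x_1-x_0)+2\theta\big(\Gamma_N(x_1,0)-\Gamma_N(x_0,0)\big)+\OO(1),\\
\Cov(X_N^I,X_N^J)&=\theta\sum_{r,s\in\{0,1\}}(-1)^{r+s}\,\Gamma_N(x_r,y_s)+\OO(1).
\end{align*}
\item For the wreath product, $\E(\tX_N^I)=N(x_1-x_0)$ and
\[
\Cov(\tX_N^I,\tX_N^J)=-\frac\theta2\sum_{r,s\in\{0,1\}}(-1)^{r+s}\,W_N(x_r-y_s)+\OO(1).
\]
\item In either ensemble, let $\XX$ be the vector of counts in any $m$ arcs, and $\Sigma$ its covariance matrix. For all $t\in\R^m$,
\[
\big|\E\,\ee^{it\cdot(\XX-\E\XX)}-\ee^{-t^T\Sigma t/2}\big|\ll|t|_1:=|t_1|+\dots+|t_m|.
\]
Hence, if $m$ is fixed and each variance tends to infinity, the vector of standardized counts converges in distribution if and only if its correlation matrix has a limit $D$. The limit law is then $\mathcal N(0,D)$.
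\end{enumerate}
\end{theorem}

The substance of this theorem is its first item, which is uniform over all Diophantine types. The other two follow by standard arguments. The next result says exactly when a variance diverges, and gives a local limit theorem whenever it does. Passing to the complementary arc shows that the restriction $\delta\le\frac12$ loses nothing.

\begin{theorem}\label{th:2}
Let $I$ be any arc of length $\delta\le\frac12$. Let $X$ be $X_N^I$ or $\tX_N^I$, with mean $\mu$ and variance $\sigma^2$.
\begin{enumerate}
\item We have
\[
1+\Var(X_N^I)\asymp\log(2+N\delta)+\frac{\log N}{q(I)},\qquad 1+\Var(\tX_N^I)\asymp\log(2+N\delta).
\]
\item If $\sigma\ge C$, then for every integer $k=\mu+x\sigma$ with $|x|\le c\sigma$,
\begin{equation}\label{eq:local}
\PP(X=k)=\frac{\ee^{-x^2/2}}{\sigma\sqrt{2\pi}}\exp\Big(\OO\Big(\frac{1+|x|^3}\sigma\Big)\Big).
\end{equation}
Moreover, with $\Phi$ the standard normal distribution function,
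\begin{equation}\label{eq:rates}
\sum_{k\in\Z}\Big|\PP(X=k)-\frac{\ee^{-(k-\mu)^2/2\sigma^2}}{\sigma\sqrt{2\pi}}\Big|\ll\frac1\sigma,\qquad
\sup_{x\in\R}\big|\PP(X\le\mu+x\sigma)-\Phi(x)\big|\asymp\frac1\sigma.
\end{equation}
\item Let $I_N$ have length $\delta_N\le\frac12$. Some affine normalization of $X_N^{I_N}$ converges in distribution to $\mathcal N(0,1)$ if and only if
\[
N\delta_N+\frac{\log N}{q(I_N)}\longrightarrow\infty.
\]
For $\tX_N^{I_N}$, the necessary and sufficient condition is $N\delta_N\to\infty$.
\end{enumerate}
\end{theorem}

For the wreath product, the total variation estimate holds jointly for any finite family of arcs, with a faster rate which is exact for every configuration.

\begin{theorem}\label{th:3}
Let $m\geq1$ and $x_0<x_1<\dots<x_m<x_0+1$, and put $\delta=\min_{a\ne b}\|x_a-x_b\|$. Let $\XX=(\tX_N^{(x_0,x_a]})_{1\le a\le m}$, with mean $\mu$ and covariance matrix $\Sigma$. If $N\delta\ge C_m$, then every eigenvalue of $\Sigma$ is at least $c_m\log(N\delta)$, and the density $\varphi$ of $\mathcal N(\mu,\Sigma)$ satisfies
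\[
\sum_{k\in\Z^m}\big|\PP(\XX=k)-\varphi(k)\big|\asymp_m\frac1{\log(N\delta)}.
\]
\end{theorem}

The same statement is false for $\mathfrak S_N$, because of congruences (see the end of Section~\ref{sec:5}). We now return to mesoscopic arcs, letting both endpoints move.

\begin{theorem}\label{th:4}
Let $I_N=(\alpha+u_N,\alpha+u_N+\delta_N]$, where $\alpha$ is fixed, $u_N\to0$, $\delta_N\to0$ and $N\delta_N\to\infty$. If $\alpha$ is rational, assume that $u_N/\delta_N\to\varrho\in[-\infty,\infty]$. Then
\[
\Var(X_N^{I_N})=\frac\theta{q(I_N)}\log\frac1{\delta_N}+\Big(\frac\theta6+o(1)\Big)\log(N\delta_N)
+\frac{\theta\kappa}6\log\min\Big(N\delta_N,\Big|\frac{u_N}{\delta_N}-\varrho\Big|^{-1}\Big).
\]
The last term is present only if $\alpha=p/q$ and $\varrho=r/s$ are both rational, written in lowest terms with $q,s\geq1$, and then
\[
\kappa=\frac1{q^2}\quad\text{if }\varrho\in\{0,-1\},\qquad
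\kappa=-\frac{\gcd(q,s)^2}{q^2\,r(r+s)}\quad\text{otherwise.}
\]
\end{theorem}

The theorem also holds along subsequences, and every sequence of mesoscopic arcs has a subsequence of this form. So the list is complete. It shows that the possible limits of $\Var(X_N^{I_N})/(\theta\log(N\delta_N))$ are exactly the points of $[\frac1{12},\infty]$. For $\alpha=0$, the first term has an analogue in \cite{BN}, and the constants $\frac{\theta}{6}(1+\kappa)$ with $\varrho\ge0$ appear for the limiting process in \cite{B2}.

For $u_N=0$ and rational $\alpha$ we recover the formula of \cite{B1}. For irrational $\alpha$ the first term, which comes from the cycles shorter than $1/\delta_N$, is omitted in \cite{B1}, and it can dominate. This does not affect the normality of the standardized count.

\begin{corollary}\label{cor:crit}
Let $\alpha$ be irrational. The equivalence $\Var(X_N^{(\alpha,\alpha+\delta_N]})\sim\frac\theta6\log(N\delta_N)$ holds for all mesoscopic sequences $(\delta_N)$ if and only if there is a constant $C_\alpha$ such that
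\[
\frac pq-\alpha\ge\ee^{-C_\alpha q}\qquad\text{for all fractions }\frac pq>\alpha.
\]
In particular, it fails for a dense $G_\delta$ set of irrational numbers.
\end{corollary}

Theorem~\ref{th:1} gives the correlations of several mesoscopic arcs up to $o(1)$ in all cases. As for the existence of their limits, we have the following answer.

\begin{corollary}\label{cor:several}
Fix $\varepsilon>0$, and consider $m$ arcs with lengths in $[N^{-1+\varepsilon},\frac12]$. Suppose that each endpoint is a constant plus a finite linear combination of negative real powers of $N$. Then, in both ensembles, $\Sigma/\log N$ has a limit, given explicitly by Proposition~\ref{prop:seq}, and the standardized counts converge jointly to a Gaussian vector.

For general mesoscopic arcs the limiting correlation need not exist, in either ensemble, even for two arcs with the same fixed left endpoint and equivalent lengths.
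\end{corollary}

Section~\ref{sec:2} contains the probabilistic tools and the main arithmetic estimate, Proposition~\ref{prop:arith}. Sections~\ref{sec:3} to~\ref{sec:6} prove the four theorems in order, and the last of them also proves the corollaries.

\section{Preliminaries}\label{sec:2}

We use the classical estimates, uniform in $N$ and $t$,
\begin{equation}\label{eq:trig}
\sum_{j\le N}\frac{1-\cos2\pi jt}j=\log(1+N\|t\|)+\OO(1),\qquad\sum_{j\le N}\frac{\sin2\pi jt}j=\OO(1).
\end{equation}
They follow by splitting at $j=1/\|t\|$ and summing by parts beyond that point.

\subsection{Multiplicative functions of the cycle counts}

The two lemmas below are of a type developed by Manstavi\v cius \cite{M1,M2} and Zacharovas \cite{Za}, following Hal\'asz \cite{Ha}. We prove the versions that we need.

For a bounded complex sequence $(f_j)$, put $m_n=\E\prod_jf_j^{a_{n,j}}$, with $m_0=1$. Let $A_n=\binom{n+\theta-1}n\asymp(n+1)^{\theta-1}$ and $b_n=A_nm_n$. The cycle index formula and its derivative give
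\begin{equation}\label{eq:gf}
F(z):=\sum_{n\ge0}b_nz^n=\exp\Big(\theta\sum_{j\ge1}\frac{f_jz^j}j\Big),\qquad nb_n=\theta\sum_{j=1}^nf_jb_{n-j}.
\end{equation}

\begin{lemma}\label{lem:near}
There is $\varepsilon_0>0$, depending only on $\theta$, such that if $|f_j-1|\le\varepsilon\le\varepsilon_0$ for all $j$, then
\[
m_n=P_n\,(1+\OO(\varepsilon)),\qquad\text{where }P_n=\exp\Big(\theta\sum_{j\le n}\frac{f_j-1}j\Big).
\]
\end{lemma}

\begin{proof}
Take $\varepsilon_0\le\frac18$ and let $g(z)=\theta\sum_{j\le n}(f_j-1)z^j/j$. Then $\sum_{k<n}b_k$ is the coefficient of $z^{n-1}$ in $(1-z)^{-\theta-1}\ee^{g(z)}$. For $z=\ee^{-1/n}e(s)$ with $|s|\le\frac12$, put $w=1+n|s|\asymp n|1-z|$. From $|z^j-1|\le\min(2,j|1-z|)$ we get $|g(z)-g(1)|\le\varepsilon(C+2\theta\log w)$. Hence $\ee^{g(z)}=P_n(1+\OO(\varepsilon w^{\theta/2}))$.

The coefficient of $z^{n-1}$ in $(1-z)^{-\theta-1}$ is $nA_n/\theta\asymp n^\theta$, and $\int_{-1/2}^{1/2}(n/w)^{\theta+1}w^{\theta/2}\dd s\ll n^\theta$. Cauchy's formula and \eqref{eq:gf} thus give
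\[
nb_n=nA_nP_n(1+\OO(\varepsilon))+\OO\Big(\varepsilon\sum_{k<n}|b_k|\Big).
\]
Let $H_n=\max_{0\le k\le n}|m_k/P_k|$. For $k<n$ we have $|P_k/P_n|\ll(n/(k+1))^{\theta/2}$, so $\sum_{k<n}|b_k|\ll H_{n-1}|P_n|n^\theta$. Therefore $|m_n/P_n-1|\le C\varepsilon(1+H_{n-1})$. Since $H_0=1$, induction gives $H_n\le2$ for all $n$ once $3C\varepsilon_0\le1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:halasz}
Suppose that $|f_j|\le1$ for all $j$, and let
\[
D=\min_{s\in\R}\sum_{j\le N}\frac{1-\mathrm{Re}(f_je(js))}j .
\]
Then $|m_N|\ll\ee^{-cD}$.
\end{lemma}

\begin{proof}
Let $r=\ee^{-1/N}$. As $\sum_{j\le N}(1-r^j)/j+\sum_{j>N}r^j/j\ll1$, we have $|F(z)|\ll N^\theta\ee^{-\theta D}$ on $|z|=r$. Parseval's identity for $zF'(z)=\theta F(z)\sum_jf_jz^j$ gives
\[
\sum_{n\le N}n^2|b_n|^2\ll N^{2\theta+1}\ee^{-2\theta D}.
\]
Put $\gamma=\min(\theta,\frac12)$ and $L=N\ee^{-\gamma D}$. Since $D\le2+2\log N$, we have $L\ge1/\ee$. Use $|b_n|\le A_n$ for $n\le L$, and the Cauchy--Schwarz inequality for $n>L$. By \eqref{eq:gf},
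\[
N|b_N|\le\theta\sum_{n<N}|b_n|\ll L^\theta+L^{-1/2}N^{\theta+1/2}\ee^{-\theta D}\ll N^\theta\ee^{-cD}.\qedhere
\]
\end{proof}

A $j$-cycle $\mathfrak c$ contributes the $j$ solutions of $z^j=e(\phi_{\mathfrak c})$ to the spectrum. Given the permutation, the phases $\phi_{\mathfrak c}$ are independent copies of a variable $\phi$. This variable is $0$ for $\mathfrak S_N$, and is uniform on $\R/\Z$ for $S^1\wr\mathfrak S_N$.

\begin{proposition}\label{prop:cum}
Let $\xi_j=\xi_j(\phi)$ be measurable complex functions bounded by $1$, and $Z=\sum_{\mathfrak c}\xi_{|\mathfrak c|}(\phi_{\mathfrak c})$. There is $z_0\in(0,\frac12)$, depending only on $\theta$, such that $K(z)=\log\E\,\ee^{zZ}$ is holomorphic on $|z|\le z_0$ and satisfies there
\[
K^{(n)}(z)=\theta\sum_{j\le N}\frac{\E(\xi_j^n\ee^{z\xi_j})}j+\OO_n(1)\qquad(n\ge1).
\]
In particular, $v:=\E|Z-\E Z|^2=\theta\sum_{j\le N}\E|\xi_j|^2/j+\OO(1)$, and $K^{(n)}(z)\ll_n1+v$ for $n\ge2$.
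\end{proposition}

\begin{proof}
We have $\E\,\ee^{zZ}=m_N$ with $f_j=\E\,\ee^{z\xi_j}$, and $|f_j-1|\le2|z|$ for $|z|\le1$. By Lemma~\ref{lem:near}, if $z_0$ is small, the entire function $z\mapsto m_N/P_N$ stays within $\frac12$ of $1$ on $|z|\le2z_0$. Its logarithm is then holomorphic and bounded, and Cauchy's estimates give the formula for $K^{(n)}$. The formula for $v$ is the case $n=2$, $z=0$, applied to the real and imaginary parts of $Z$.
\end{proof}

\subsection{Products of two sawtooth functions}

In this subsection all constants are absolute. For real $M\ge1$, let
\[
S_M=S_M(x,y)=\frac1M\sum_{j\le M}\psi(jx)\psi(jy).
\]

\begin{proposition}\label{prop:arith}
Uniformly in $x,y\in\R$,
\[
\int_1^\infty|S_M(x,y)-\rho_M(x,y)|\,\frac{\dd M}M\ll1.
\]
Consequently $\sum_{j\le N}\psi(jx)\psi(jy)/j=\Gamma_N(x,y)+\OO(1)$ for all $N$.
\end{proposition}

The orbit $(jx,jy)_{j\le M}$ may change shape infinitely often as $M$ grows. The point of the proof is that only two changes are visible at a given precision $1/R$, and each takes a logarithmic time $\OO(\log R)$.

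\begin{lemma}\label{lem:rat}
Let $x=\frac aq+u$ and $y=\frac bq+v$, where $\gcd(a,b,q)=1$ and $w:=\max(|u|,|v|)<\frac1{qM}$. Then $S_M=\Delta(a,b,q;u,v)+\OO(q/M+Mw)$.
\end{lemma}

\begin{proof}
For $1\le j\le M$ we have $|ju|<1/q$, hence
\begin{equation}\label{eq:onesided}
\psi(jx)=(\!(ja/q)\!)-\tfrac12\sg(u)\one_{q\mid ja}+ju,
\end{equation}
and likewise for $y$. Dropping $ju$ and $jv$ costs $\OO(Mw)$ and leaves a bounded $q$-periodic product. Its mean over a period is $\Delta$. Indeed, the cross terms are odd in $j$, and the two indicators equal $1$ together only when $q\mid j$.
\end{proof}

Write $\eta(\kk)=\|kx+ly\|$ for $\kk=(k,l)$. Fix an integer $R\ge4$ and put $B=R^{10}$. Among the nonzero vectors of height at most $R$, let $\kk_1$ minimize $\eta$, and have least height among the minimizers. With $1/0=\infty$, set
\[
T_1=\frac1{\eta(\kk_1)},\qquad T_2=\max\Big\{\frac1{\eta(\kk)}:|\kk|\le R,\ \kk\text{ not collinear with }\kk_1\Big\}\le T_1.
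\]

\begin{lemma}\label{lem:regimes}
Let $M\ge B$. Then $S_M=\rho_M+\OO(1/R)$ in each of the ranges
\[
\text{\rm(i)}\ \ M\ge BT_1,\qquad\text{\rm(ii)}\ \ BT_2\le M\le T_1/B,\qquad\text{\rm(iii)}\ \ M\le T_2/B.
\]
Moreover, $S_M=\OO(1/R)$ in range {\rm(i)}, and $S_M=\lambda(\kk_1)+\OO(1/R)$ in range {\rm(ii)}.
\end{lemma}

\begin{proof}
\emph{Range (iii).} Two non-collinear vectors of height at most $R$ have $\eta\le1/(BM)$. Let $Q\le2R^2\le\sqrt M$ be the absolute value of their determinant. By Cramer's rule, $\|Qx\|$ and $\|Qy\|$ are at most $2R/(BM)<1/M$. So case (a) of the definition applies, with $q\le Q$.

Since $2/M<1/(qQ)$, the approximations of $x$ with denominators $q$ and $Q$ coincide, and the same holds for $y$. Thus $Mw\le2R/B$ in Lemma~\ref{lem:rat}, which gives the claim.

\smallskip
\emph{Frequencies in ranges (i) and (ii).} Put $\Lambda=\{0\}$ in range (i) and $\Lambda=\Z\kk_1$ in range (ii). We claim that for $|\kk|\le R$,
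\begin{equation}\label{eq:gap}
M\eta(\kk)\le R^{-9}\quad\text{if }\kk\in\Lambda,\qquad M\eta(\kk)\ge\tfrac12R^9\quad\text{if }\kk\notin\Lambda.
\end{equation}
This follows from the definitions, except in range (ii) for $\kk\notin\Lambda$ collinear with $\kk_1$. There, write $\kk_1=g\mathbf p$ with $g\ge1$ and $\mathbf p$ primitive, and $\mathbf p\cdot(x,y)=\frac ng+\tau$ with $g|\tau|=1/T_1$. The choice of $\kk_1$ forces $\gcd(n,g)=1$. If $\kk=d\mathbf p$ with $g\nmid d$, then $\eta(\kk)\ge\frac1g-\frac R{T_1}\ge\frac1{2R}$, which proves \eqref{eq:gap}. It follows that
\begin{equation}\label{eq:weyl}
\frac1M\sum_{j\le M}e(j(kx+ly))=\one_{\kk\in\Lambda}+\OO(R^{-9})\qquad(|\kk|\le R).
\end{equation}

\smallskip
\emph{Value of $S_M$.} Let $J(t)=\pi t(1-t)\cot(\pi t)+t$, so that $J(t)=1+\OO(t^2)$ on $(0,1)$. Put $\gamma_n=-J(\frac{|n|}{R+1})/(2i\pi n)$ for $1\le|n|\le R$, and $\gamma_n=0$ otherwise. Vaaler's inequality \cite[Theorem~18]{Va} states that $V(t)=\sum_n\gamma_ne(nt)$ satisfies
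\[
|\psi(t)-V(t)|\le U(t):=\frac1{2R+2}\sum_{|n|\le R}\Big(1-\frac{|n|}{R+1}\Big)e(nt).
\]
It holds at integers by right continuity. In particular $|V|\le1$.

Suppose first that $\Lambda$ has no nonzero point on the axes. By \eqref{eq:weyl}, the means of $U(jx)$ and $U(jy)$ over $j\le M$ are $\OO(1/R)$. Replacing $\psi$ by $V$ and using \eqref{eq:weyl} again gives
\[
S_M=\sum_{(k,l)\in\Lambda}\gamma_k\gamma_l+\OO(1/R).
\]
The sum is zero in range (i). In range (ii), with $\kk_1=(k,l)$ and $h=|\kk_1|\le|kl|$, it equals
\[
-\frac1{2\pi^2kl}\sum_{1\le n\le R/h}\Big(\frac1{n^2}+\OO\Big(\frac{h^2}{R^2}\Big)\Big)=-\frac1{12kl}+\OO\Big(\frac1R\Big).
\]

Otherwise we are in range (ii), and by symmetry we may take $\kk_1=(g,0)$. Then $x=\frac ng+\tau$ with $\gcd(n,g)=1$ and $gM|\tau|\le1/B$. By \eqref{eq:onesided}, for $j\le M$ the number $\psi(jx)$ is within $1/B$ of a bounded $g$-periodic function of $j$. Expanding this function in the characters $j\mapsto e(djn/g)$ gives
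\[
\psi(jx)=\sum_{0\le d<g}c_d\,e(djx)+\OO(R^2/B),\qquad|c_d|\le1.
\]
We may still replace $\psi(jy)$ by $V(jy)$ at cost $\OO(1/R)$. All the resulting frequencies $(d,l)$ have $l\ne0$, so they lie outside $\Lambda$. Hence $S_M=\OO(1/R)$, in agreement with $\lambda(\kk_1)=0$.

\smallskip
\emph{Comparison with $\rho_M$.} By \eqref{eq:gap}, a vector of height at most $R$ has $\eta<1/M$ if and only if it lies in $\Lambda$. In case (a) of the definition, both $(q,0)$ and $(0,q)$ have $\eta<1/M$, so $q>R$. Lemma~\ref{lem:rat} then gives $S_M-\rho_M\ll M^{-1/2}+1/q\ll1/R$. In case (b), the selected vector has height greater than $R$ in range (i), so that $|\rho_M|\le1/R$. In range (ii) it is $\pm\kk_1$, so that $\rho_M=\lambda(\kk_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arith}]
The values of $M$ not covered by Lemma~\ref{lem:regimes} lie in
\[
[1,B)\cup(T_2/B,BT_2)\cup(T_1/B,BT_1).
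\]
So for every integer $R\ge4$, the set where $|S_M-\rho_M|>C/R$ has measure at most $50\log R$ for $\dd M/M$. Since $|S_M-\rho_M|\le1$, taking $R=2^n$ bounds the integral by $\OO(\sum_nn2^{-n})$. The second assertion follows because, by partial summation, the sum equals $S_N+\int_1^NS_M\,\dd M/M$.
\end{proof}

\section{Proof of Theorem 1}\label{sec:3}

\subsection{Mean and covariance}

A $j$-cycle with phase $\phi$ has $\lfloor j\beta-\phi\rfloor-\lfloor j\alpha-\phi\rfloor$ eigenvalues in $I=(\alpha,\beta]$. As in \cite{W1,W2,B1}, the count in $I$ is therefore
\begin{equation}\label{eq:decomp}
N(\beta-\alpha)+\sum_{\mathfrak c}\xi^I_{|\mathfrak c|}(\phi_{\mathfrak c}),\qquad\xi_j^I(\phi)=\psi(j\alpha-\phi)-\psi(j\beta-\phi).
\end{equation}
By Proposition~\ref{prop:cum}, the sum over cycles has mean $\theta\sum_{j\le N}\E(\xi_j^I)/j+\OO(1)$. Applying the proposition to $\frac12(\xi_j^I\pm\xi_j^J)$ shows that the counts in $I$ and $J$ have covariance
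\begin{equation}\label{eq:cov}
\theta\sum_{j\le N}\frac{\E(\xi_j^I\xi_j^J)}j+\OO(1).
\end{equation}

\subsubsection{Symmetric group}

Here $\phi=0$. Expanding \eqref{eq:cov} and applying Proposition~\ref{prop:arith} to the four terms gives the covariance. Since $\psi(0)=-\frac12$, the same proposition gives
\[
\sum_{j\le N}\frac{\psi(jx)}j=-2\Gamma_N(x,0)+\OO(1),
\]
and hence the mean. The link between this one-variable sum and the continued fraction of $x$ is classical, and goes back to Wilton (see \cite{BM}).

\subsubsection{Wreath product}

Here $\E(\xi_j^I)=0$, which gives the exact mean. Parseval's identity gives
\[
\E\big(\psi(jx-\phi)\psi(jy-\phi)\big)=\frac1{12}-\frac12\sum_{n\ge1}\frac{1-\cos2\pi nj(x-y)}{\pi^2n^2}.
\]
Insert this in \eqref{eq:cov}, where the constants $\frac1{12}$ cancel, and use \eqref{eq:trig}. This proves item~2. Since $\sum_{n\geq1}(1-\cos2\pi nt)/(\pi n)^2=\frac14-\psi(t)^2$, we also have
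\begin{equation}\label{eq:Wpsi}
W_N(t)=\frac14\log N-\sum_{j\le N}\frac{\psi(jt)^2}j+\OO(1).
\end{equation}

\subsection{Limiting normality for a finite number of arcs}

Let $u=|t|_1>0$, and apply Proposition~\ref{prop:cum} to $\xi_j=\sum_at_a\xi_j^{I_a}/u$. Then $vu^2=t^T\Sigma t$, and for $u\le z_0$,
\[
K(iu)-iu\,\E Z=-vu^2/2+\OO((1+v)u^3).
\]
If $u$ is below a small constant, the difference in item~3 is thus $\ll(1+v)u^3\ee^{-vu^2/4}\ll u$. For larger $u$ the bound is trivial.

Let $\sigma_a^2$ be the variances and $D_N$ the correlation matrix. Taking $t_a=s_a/\sigma_a$ shows that the standardized vector has characteristic function $\exp(-s^TD_Ns/2)+o(1)$. L\'evy's continuity theorem completes the proof.\qed

\section{Proof of Theorem 2}\label{sec:4}

Let $I=(\alpha,\beta]$ have length $\delta\le\frac12$, and put $\omega_j=\{j\beta\}-\{j\alpha\}$. By \eqref{eq:cov},
\begin{equation}\label{eq:var}
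\Var(X_N^I)=\theta\sum_{j\le N}\frac{\omega_j^2}j+\OO(1).
\end{equation}

\subsection{Variance}

\begin{lemma}\label{lem:short}
For $1\le M\le1/\delta$, we have $\displaystyle\sum_{j\le M}\frac{\omega_j^2}j=\frac{\log M}{q(I)}+\OO(1)$.
\end{lemma}

\begin{proof}
List the denominators of the reduced fractions in $(\alpha,\beta]$, with multiplicity, as $q(I)=q_0\le q_1\le\cdots$. Then $\omega_j=j\delta-\sum_{n\ge0}\one_{q_n\mid j}$. The first $n+1$ fractions are at mutual distance at least $q_n^{-2}$, so $q_n\ge\sqrt{n/\delta}$. The function $G(s)=s^{-1/2}(1+\frac12\log\frac1s)$ decreases on $(0,1]$, and therefore
\[
\sum_{j\le1/\delta}\frac{|\omega_j+\one_{q_0\mid j}|}j
\le1+\sum_{\substack{n\ge1\\ q_n\le1/\delta}}\frac{1+\log\frac1{\delta q_n}}{q_n}
\le1+\sum_{1\le n\le1/\delta}\delta\,G(n\delta)\le1+\int_0^1G=5.
\]
So we may replace $\omega_j^2$ by $\one_{q_0\mid j}$ at bounded cost. Finally, $\sum_{j\le M}\one_{q_0\mid j}/j=(\log M)/q_0+\OO(1)$, because $(\log q_0)/q_0\le1$.
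\end{proof}

We apply the lemma with $M=\min(N,1/\delta)$, for which $\log N-\log M\le\log(1+N\delta)$. The terms $M<j\le N$ of \eqref{eq:var} contribute $\OO(\log(2+N\delta))$. On the other hand, $\omega_j\equiv j\delta\pmod1$, so
\[
\omega_j^2\ge\|j\delta\|^2\ge\frac{1-\cos2\pi j\delta}{2\pi^2}.
\]
By \eqref{eq:trig}, $1+\Var(X_N^I)\gg\log(2+N\delta)$. These bounds prove item~1 for $\mathfrak S_N$.

For the wreath product, $\Var(\tX_N^I)=\theta W_N(\delta)+\OO(1)$. The term $n=1$ of the series and the bound $\|n\delta\|\le n\delta$ give
\[
\pi^{-2}\log(1+N\delta)\le W_N(\delta)\le\tfrac16\log(1+N\delta)+\OO(1),
\]
which completes item~1.

\subsection{Local normality for a single arc}

A local theorem requires that no arc force a congruence on its count. We show this by comparing the cycle lengths $j$ and $2j$.

\begin{lemma}\label{lem:aper}
For $|t|\le\frac12$, we have $|\E\,e(tX)|\ll\ee^{-ct^2\sigma^2}$.
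\end{lemma}

\begin{proof}
By Lemma~\ref{lem:halasz} with $f_j=\E\,e(t\xi_j^I)$, it is enough to show that $D\ge ct^2\sigma^2-C$.

For the wreath product, $\xi_j^I$ is a centred Bernoulli variable of parameter $p=\{j\delta\}$. Thus $|f_j|^2=1-4p(1-p)\sin^2\pi t$, and $1-|f_j|\ge8t^2\,\E((\xi_j^I)^2)$. We conclude by \eqref{eq:cov}.

For $\mathfrak S_N$, fix $s$ and let $g_j=\|js-t\omega_j\|$. Then $1-\mathrm{Re}(f_je(js))\ge8g_j^2$. Since $2\{x\}-\{2x\}\in\{0,1\}$, the number $d_j=2\omega_j-\omega_{2j}$ lies in $\{-1,0,1\}$. Hence
\[
|t|\,|d_j|=\|td_j\|=\|(2js-t\omega_{2j})-2(js-t\omega_j)\|\le g_{2j}+2g_j.
\]
Consider the seminorm $[u]=(\sum_{j\le N}u_j^2/j)^{1/2}$. If $|u_j|\le1$ for all $j$, then $\sum_{j\le N}u_{2j}^2/j\le2[u]^2+2$. So the sequence $(u_{2j})$ has seminorm at most $\sqrt2\,[u]+2$. Applying this to $\omega$ and to $g$, we obtain
\[
|t|\big((2-\sqrt2)[\omega]-2\big)\le|t|\,[d]\le(2+\sqrt2)[g]+2.
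\]
Thus $[g]^2\ge ct^2[\omega]^2-C$ uniformly in $s$, and \eqref{eq:var} ends the proof.
\end{proof}

We prove \eqref{eq:local} by the saddle point method. Let now $K(z)=\log\E\,\ee^{z(X-\mu)}$, with $\sigma\ge1$. By Proposition~\ref{prop:cum}, $K'''\ll\sigma^2$ on $|z|\le z_0$. Choose a constant $t_0\le z_0/2$ such that $|K''(z)-\sigma^2|\le\sigma^2/10$ for $|z|\le2t_0$. Let $y=k-\mu=x\sigma$. Fourier inversion and Lemma~\ref{lem:aper} give, with a constant $0<c_1\le t_0^2/4$,
\[
\PP(X=k)=\frac1{2\pi}\int_{-t_0}^{t_0}\ee^{K(it)-ity}\dd t+\OO(\ee^{-c_1\sigma^2}).
\]
Suppose that $|x|\le c\sigma$, where $c$ is small in terms of $t_0$ and $c_1$. There is a real $h$ with $K'(h)=y$ and $|h|\le2|x|/\sigma\le2c$. Move the segment of integration to $\mathrm{Re}\,z=h$. On the horizontal sides $z=u\pm it_0$, with $|u|\le|h|$, we have
\[
\mathrm{Re}(K(z)-zy)\le\sigma^2\Big(\frac{u^2-t_0^2}2+\frac{u^2+t_0^2}{20}+2c^2\Big)\le-\frac{\sigma^2t_0^2}4.
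\]
On the new segment,
\[
K(h+it)-(h+it)y=K(h)-hy-\tfrac12K''(h)t^2+r(t),
\]
where $|r(t)|\le\sigma^2t^2/10$ and $r(t)\ll\sigma^2|t|^3$. Using $|\ee^r-1|\le|r|\ee^{|r|}$, we obtain
\[
\PP(X=k)=\frac{\ee^{K(h)-hy}}{\sqrt{2\pi K''(h)}}\big(1+\OO(1/\sigma)\big)+\OO(\ee^{-c_1\sigma^2}).
\]
As $K(h)\ge0$, we have $K(h)-hy\ge-2c^2\sigma^2$. So the last error is absorbed in the relative one when $4c^2\le c_1$. Finally $h=x/\sigma+\OO(h^2)$, which gives
\[
K(h)-hy=-\frac{x^2}2+\OO\Big(\frac{|x|^3}\sigma\Big),\qquad K''(h)=\sigma^2\exp\Big(\OO\Big(\frac{|x|}\sigma\Big)\Big).
\]
This proves \eqref{eq:local} for $\sigma\ge C$.

By \eqref{eq:local}, the integers with $|x|\le\sigma^{1/3}$ contribute $\OO(1/\sigma)$ to the sum in \eqref{eq:rates}. Their Gaussian weights add up to $1+\OO(1/\sigma)$, so the other integers carry probability $\OO(1/\sigma)$. They also carry Gaussian weight $\OO(1/\sigma)$. This proves the first estimate. Comparing Riemann sums with integrals gives the upper bound in the second. The lower bound holds because $X$ has an atom of mass $\gg1/\sigma$.

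For item~3, the stated conditions are equivalent to $\sigma\to\infty$ by item~1, so they are sufficient by item~2. If $\sigma$ is bounded along a subsequence, Chebyshev's inequality gives $X$ an atom of mass bounded below along it. No affine normalization can then converge to a continuous law.\qed

\begin{remark}
For $\mathfrak S_N$, the first bound in \eqref{eq:rates} cannot be improved in general. If $I=(-\frac1{2N},\frac1{2N}]$, then $X_N^I$ is the number of cycles, whose third cumulant is equivalent to $\sigma^2$. Its characteristic function at $1/\sigma$ thus differs from the Gaussian one by $\gg1/\sigma$.
\end{remark}

\section{Proof of Theorem 3}\label{sec:5}

In this section constants may also depend on $m$. We write $\ell=\log(N\delta)$, which we may assume large, and $P(k)=\PP(\XX=k)$.

\subsection{Smoothness of the joint law}

\begin{lemma}\label{lem:runner}
Suppose that $\|y_1\|,\dots,\|y_m\|\ge\delta$, and let $p_j=\min_b\|jy_b\|$. Then $\sum_{j\le N}p_j/j\ge c\ell-C$.
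\end{lemma}

\begin{proof}
Put $H=16m$, $Q=H!$ and $\varepsilon=1/(2QH^2)$, and let $M\ge\max(H^2,1/\delta)$ be an integer. For $y=y_b$, we count the integers $0\le n<M$ with $\|(1+Qn)y\|<\varepsilon$. By Dirichlet's theorem, $Qy=\frac aq+\tau$ with $1\le q\le H$ and $q|\tau|\le1/H$.

Suppose that $M|\tau|<\varepsilon H$. Any such $n$ satisfies $\|(1+Qn)a/(Qq)\|<2\varepsilon H\le1/(Qq)$, so $Qq$ divides $(1+Qn)a$. As $q\mid Q$, the number $1+Qn$ is coprime to $Qq$, and so $Qq\mid a$. Then $\|y\|\le|\tau|<1/M\le\delta$, which is false. So there is no such $n$.

Suppose that $M|\tau|\ge\varepsilon H$. When $n$ runs through a class modulo $q$, the points $(1+Qn)y$ form, modulo $1$, a progression of step $q|\tau|$ and total length at most $M|\tau|$. The number of $n$ is thus at most
\[
q\,(M|\tau|+2)\Big(1+\frac{2\varepsilon}{q|\tau|}\Big)=Mq|\tau|+2q+2\varepsilon M+\frac{4\varepsilon}{|\tau|}\le\frac{8M}H=\frac M{2m}.
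\]
Hence $p_{1+Qn}\ge\varepsilon$ for at least $M/2$ values of $n<M$. So $\sum_{j\le T}p_j\gg T$ for all $T\ge C/\delta$, and partial summation ends the proof.
\end{proof}

We now extract a binomial part from $\XX$. This is a classical device for local limit theorems; see \cite{MD}, and \cite{RR} for the use of second differences. Let $\mathbf e_a$ be the $a$-th coordinate vector.

\begin{lemma}\label{lem:smooth}
Every eigenvalue of $\Sigma$ is at least $c\ell$, and for $1\le a\le m$,
\[
\sum_{k\in\Z^m}|P(k+\mathbf e_a)-2P(k)+P(k-\mathbf e_a)|\ll\frac1\ell.
\]
\end{lemma}

\begin{proof}
Let $p_j=\min\{\|j(x_a-x_b)\|:0\le b\le m,\ b\ne a\}$. Mark a $j$-cycle if its phase satisfies $\|\phi-jx_a\|<p_j$, and let $Y$ be the number of marked cycles. By Proposition~\ref{prop:cum}, both $\E Y$ and $\Var(Y)$ equal $2\theta\sum_{j\le N}p_j/j+\OO(1)$. Lemma~\ref{lem:runner} and Chebyshev's inequality give $\E Y\gg\ell$ and $\E((1+Y)^{-1})\ll1/\ell$.

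A $j$-cycle contributes the vector $(\lfloor jx_b-\phi\rfloor-\lfloor jx_0-\phi\rfloor)_{1\le b\le m}$ to $\XX$. On the arc $\|\phi-jx_a\|<p_j$, this vector has a single jump, of $-\mathbf e_a$, at the midpoint. Condition on the permutation, the marks and the phases of the unmarked cycles. Then $\XX$ is a constant vector plus $\mathbf e_a$ times a $\mathrm{Bin}(Y,\frac12)$ variable.

It follows that $\Var(t\cdot\XX)\ge t_a^2\,\E Y/4\gg t_a^2\ell$ for every $a$, which is the first claim. By unimodality, the first difference of the law $\mathrm{Bin}(n,\frac12)$ has total absolute mass $\OO((1+n)^{-1/2})$. Writing $\mathrm{Bin}(Y,\frac12)$ as a convolution of two binomial laws of nearly equal sizes, we see that its second difference has total absolute mass $\OO((1+Y)^{-1})$. Taking expectations gives the second claim.
\end{proof}

\subsection{Distance to the Gaussian law}

\emph{Third cumulants are bounded.} For real $y_1,y_2,y_3$, Fourier expansion gives
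\[
\E\prod_{r=1}^3\psi(jy_r-\phi)=\sum_{\substack{n_1+n_2+n_3=0\\ n_1n_2n_3\ne0}}\frac{\sin2\pi j(n_1y_1+n_2y_2+n_3y_3)}{8\pi^3n_1n_2n_3}.
\]
The series $\sum1/|n_1n_2n_3|$ over these triples converges. By \eqref{eq:trig}, the sum of these expectations over $j\le N$, with weights $1/j$, is bounded.

Apply Proposition~\ref{prop:cum} to $\xi_j=\sum_at_a\xi_j^{(x_0,x_a]}$, where $t\in\CC^m$ and $|t|_1=1$. We get $K'''(0)\ll1$, and $K^{(4)}\ll1+\bar t^{\,T}\Sigma t$ on the disc of radius $z_0$. By Taylor's formula, for $z\in\CC^m$ with $|z|_1\le z_0$,
\begin{equation}\label{eq:multi}
\log\E\,\ee^{z\cdot(\XX-\mu)}=\tfrac12z^T\Sigma z+\OO\big(|z|_1^3+|z|_1^2\,\bar z^{\,T}\Sigma z\big).
\end{equation}

\smallskip
\emph{Upper bound.} Let $t_0>0$ be a small constant. Take a smooth even function $\chi_0$ supported in $[-t_0/m,t_0/m]$ with $\chi_0(0)=1$, and let $\chi(t)=\prod_a\chi_0(t_a)$. Put
\[
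P^*(k)=\frac1{(2\pi)^m}\int_{\R^m}\chi(t)\,\E\,\ee^{it\cdot(\XX-k)}\dd t.
\]
Then $P^*$ is obtained by convolving $P$, in each coordinate, with the Fourier coefficients $(c_n)$ of $\chi_0$ on $[-\pi,\pi]$. These are even, their sum is $1$, and $\sum n^2|c_n|<\infty$. Convolution in coordinate $a$ changes $P(k)$ by
\[
\sum_{n\ge1}c_n\big(P(k+n\mathbf e_a)-2P(k)+P(k-n\mathbf e_a)\big).
\]
A second difference of step $n$ is a sum of $n^2$ translates of the second difference of step $1$. So Lemma~\ref{lem:smooth} gives $\sum_k|P(k)-P^*(k)|\ll1/\ell$.

Let $|\cdot|$ denote the Euclidean norm, and $y=\Sigma^{-1/2}(k-\mu)$. The substitution $t=\Sigma^{-1/2}s$ gives
\[
P^*(k)-\varphi(k)=\frac1{(2\pi)^m\sqrt{\det\Sigma}}\int_{\R^m}\Psi(s)\,\ee^{-is\cdot y}\dd s,
\]
where
\begin{align*}
\Psi(s)&=\chi(\Sigma^{-1/2}s)\,G(s)+\big(\chi(\Sigma^{-1/2}s)-1\big)\ee^{-|s|^2/2},\\
G(w)&=\E\,\ee^{iw\cdot\Sigma^{-1/2}(\XX-\mu)}-\ee^{-w^Tw/2}.
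\end{align*}
Let $s$ be real with $|\Sigma^{-1/2}s|_1\le t_0$, and let $w\in\CC^m$ satisfy $|w-s|\le1$. By Lemma~\ref{lem:smooth}, $z=i\Sigma^{-1/2}w$ satisfies $|z|_1\le2t_0$ and $|z|_1\ll\ell^{-1/2}|w|$. Also $\bar z^{\,T}\Sigma z=|w|^2$. So the error in \eqref{eq:multi} is $\OO(\ell^{-1}(1+|w|)^4)$, and it is at most $1+|w|^2/10$ if $t_0$ is small. Since $\mathrm{Re}(w^Tw)\ge|w|^2-2$, we get $G(w)\ll\ell^{-1}\ee^{-|s|^2/4}$. Cauchy's estimates give the same bound for the derivatives of $G$ at $s$ up to order $m+1$.

As $\nabla\chi(0)=0$, the function $\chi(\Sigma^{-1/2}s)-1$ and its derivatives up to order $m+1$ are $\OO(\ell^{-1}(1+|s|)^2)$. Hence $\Psi$ and its derivatives up to that order are $\OO(\ell^{-1}\ee^{-|s|^2/4})$. Integrating by parts,
\[
|P^*(k)-\varphi(k)|\ll\frac{(1+|y|)^{-m-1}}{\ell\,\sqrt{\det\Sigma}}.
\]
The eigenvalues of $\Sigma$ exceed $1$, so the sum over $k$ is comparable with the corresponding integral, which is $\OO(1/\ell)$.

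\smallskip
\emph{Lower bound.} Let $X$ be the count in an arc of length $\delta$ between two of the points. Up to a constant, $X=\mathbf n\cdot\XX$ with $\mathbf n\in\Z^m$ and $|\mathbf n|_1\le2$. Its variance satisfies $\sigma^2\asymp\ell$ by Theorem~\ref{th:2}. A centred Bernoulli variable $\xi$ satisfies $\E\xi^4\ge\frac14\E\xi^2$. So by Proposition~\ref{prop:cum}, the fourth cumulant $\kappa_4$ of $X$ lies between $\sigma^2/4-C$ and $C\sigma^2$. The third cumulant is bounded and $K^{(5)}\ll\sigma^2$, hence
\[
\E\,\ee^{i(X-\E X)/\sigma}=\exp\Big(-\frac12+\frac{\kappa_4}{24\sigma^4}+\OO(\sigma^{-3})\Big).
\]
On the other hand, Poisson summation and Lemma~\ref{lem:smooth} give
\[
\sum_k\varphi(k)\,\ee^{i\mathbf n\cdot(k-\mu)/\sigma}=\ee^{-1/2}+\OO(\ee^{-c\ell}).
\]
The two expressions differ by $\gg1/\ell$, so $\sum_k|P(k)-\varphi(k)|\gg1/\ell$.\qed

\begin{remark}
For $\mathfrak S_N$, take $I=(-x,x]$ and $J=(\frac12-y,\frac12+y]$, where $x,y\in(0,\frac14)$ and $1,x,y$ are linearly independent over $\mathbb Q$. By Proposition~\ref{prop:seq} below, the covariance matrix divided by $\log N$ tends to $\frac\theta3\mathrm{Id}$. But the eigenvalues outside $I\cup J$ come in conjugate pairs, so $X_N^I+X_N^J\equiv N\pmod2$. The joint local approximation by the Gaussian density therefore fails, even though the covariance is non-degenerate.
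\end{remark}

\section{Proof of Theorem 4}\label{sec:6}

\subsection{Converging endpoints}

\begin{proposition}\label{prop:seq}
Let $x_N=x+u_N$ and $y_N=y+v_N$ with $u_N,v_N\to0$. Let $1\le M_N\le N$ with $N/M_N\to\infty$, and put
\[
L(t)=\max\Big(0,\log\frac{\min(N,1/|t|)}{M_N}\Big),\qquad\Lambda_0=\{(k,l)\in\Z^2:kx+ly\in\Z\}.
\]
Then
\[
\sum_{M_N<j\le N}\frac{\psi(jx_N)\psi(jy_N)}j=G(x_N,y_N)+o\Big(\log\frac N{M_N}\Big),
\]
where $G$ is given as follows.
\begin{enumerate}
\item If $x,y$ are not both rational, write $\Lambda_0=\Z(k,l)$, possibly with $(k,l)=(0,0)$. Then
\[
G=\lambda(k,l)\,L(ku_N+lv_N).
\]
\item Let $x=a/q$ and $y=b/q$ with $\gcd(a,b,q)=1$. Assume that $(u_N,v_N)=w_N(u+o(1),v+o(1))$, with $w_N$ real and $(u,v)\ne(0,0)$. Let $(k,l)$ generate the possibly trivial group $\{(k',l')\in\Lambda_0:k'u+l'v=0\}$. Then
\[
G=\Delta(a,b,q;u_N,v_N)\,L(w_N)+\lambda(k,l)\big(L(ku_N+lv_N)-L(w_N)\big).
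\]
\end{enumerate}
\end{proposition}

\begin{proof}
The sum equals $\int_{M_N}^NS_M(x_N,y_N)\,\dd M/M+\OO(1)$. Fix an integer $R\ge4$ larger than $|k|$, $|l|$ and, in case~2, $q$. Constants indexed by $R$ may depend on $x,y,u,v$.

Let $N$ be large and $|(k',l')|\le R$. For the pair $(x_N,y_N)$ we have $\eta(k',l')\gg_R1$ outside $\Lambda_0$, and $\eta(k',l')=|k'u_N+l'v_N|$ on $\Lambda_0$. In case~2 with $w_N\ne0$, the last quantity is $o(|w_N|)$ on $\Z(k,l)$, and $\asymp_R|w_N|$ on the rest of $\Lambda_0$.

Leave aside the case $w_N=0$. Then $T_2\ll_R1$ in case~1, and $T_2\asymp_R1/|w_N|$ in case~2. If $(k,l)=(0,0)$, then $T_1\asymp_RT_2$. Otherwise $\kk_1=\pm(k,l)$ and $T_1=1/|ku_N+lv_N|$. In case~2, Lemma~\ref{lem:rat} also gives $S_M=\Delta+\OO(1/R)$ for $B\le M\le1/(B\max(|u_N|,|v_N|))$, and this covers $w_N=0$.

Together with Lemma~\ref{lem:regimes}, this shows that outside a set of measure $\OO_R(1)$ for $\dd M/M$, the function $S_M$ is within $\OO(1/R)$ of a step function. Its successive values are $\Delta$ up to $1/|w_N|$ (in case~2 only), then $\lambda(k,l)$ up to $1/|ku_N+lv_N|$, then $0$. Its integral over $[M_N,N]$ is $G$. The error is therefore $\OO_R(1)+\OO(R^{-1}\log(N/M_N))$. Let $N\to\infty$, then $R\to\infty$.
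\end{proof}

\subsection{Variance in a mesoscopic arc}

In \eqref{eq:var}, the terms $j\le1/\delta_N$ give the first term of Theorem~\ref{th:4}, by Lemma~\ref{lem:short}. For the others we use Proposition~\ref{prop:seq} with $x=y=\alpha$, $v_N=u_N+\delta_N$ and $M_N=1/\delta_N$. Put $\ell=\log(N\delta_N)$. Then $L(0)=\ell$, and $L(t_N)$ is bounded whenever $|t_N|/\delta_N$ is bounded below. We have to evaluate
\[
\mathcal G=G(x_N,x_N)+G(y_N,y_N)-2G(x_N,y_N).
\]

If $\alpha$ is irrational, then $\Lambda_0=\Z(1,-1)$, and $\mathcal G=\frac\ell{12}+\frac\ell{12}-\frac16L(\delta_N)=\frac\ell6$.

Let $\alpha=p/q$, so that $\Lambda_0=\{(k,l):q\mid k+l\}$. For the two diagonal terms the direction is $(1,1)$, the generator is $(1,-1)$, and
\[
\Delta=\frac1q\Big(\frac{(q-1)(q-2)}{12q}+\frac14\Big)=\frac1{12}+\frac1{6q^2}.
\]
For the cross term, take $w_N=\delta_N$ and the direction $(\varrho,\varrho+1)$ if $\varrho$ is finite. Take $w_N=u_N$ and the direction $(1,1)$ otherwise. In both cases $L(w_N)=0$ for large $N$. If $(k,l)$ is the generator for the cross term, then
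\[
\mathcal G=\frac\ell6+\frac{L(u_N)+L(v_N)}{6q^2}-2\lambda(k,l)\,L(ku_N+lv_N).
\]
For rational $\varrho$, put $\ell'=\log\min(N\delta_N,|u_N/\delta_N-\varrho|^{-1})$.
\begin{itemize}
\item If $\varrho$ is infinite, then $(k,l)=(1,-1)$. If it is irrational, then $(k,l)=(0,0)$. In both cases $\mathcal G-\ell/6$ is bounded.
\item If $\varrho\in\{0,-1\}$, then $kl=0$. One of $L(u_N)$ and $L(v_N)$ equals $\ell'$ for large $N$, and the other is bounded. This gives $\kappa=1/q^2$.
\item For any other $\varrho=r/s$, we have $(k,l)=n(r+s,-r)$ with $n=q/\gcd(q,s)$. Then $ku_N+lv_N=ns(u_N-\varrho\delta_N)$, so $L(ku_N+lv_N)-\ell'$ is bounded. Also $-2\lambda(k,l)=\kappa/6$.
\end{itemize}
This proves Theorem~\ref{th:4}.\qed

\begin{remark}
A positive value of $r(r+s)$ is at least $2$, so $\kappa\ge-\frac12$. Hence every limit of $\Var(X_N^{I_N})/(\theta\ell)$ is at least $\frac1{12}$. All values in $[\frac1{12},\infty]$ occur with $\alpha=0$. For $\delta_N=N^{-1/2}$ and $u_N/\delta_N=\varrho+N^{-\gamma/2}$ with $0<\gamma\le1$, we have $q(I_N)\gg1/\delta_N$ when $\varrho=1,\sqrt2,0$. The limits are then $\frac16(1-\frac\gamma2)$, $\frac16$ and $\frac16(1+\gamma)$ respectively. Arcs centred at $0$ give $\frac13+\frac\gamma{1-\gamma}$ for $\delta_N=N^{-\gamma}$ with $0<\gamma<1$, and $\infty$ for $\delta_N=(\log N)/N$.
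\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Under the stated condition, a fraction $p/q\in(\alpha,\alpha+\delta_N]$ satisfies $\delta_N\ge\ee^{-C_\alpha q}$. So the first term in Theorem~\ref{th:4} is bounded.

If the condition fails, there are fractions $p_n/q_n=\alpha+\eta_n$ with $\eta_n>0$ and $\gamma_n:=q_n^{-1}\log(1/\eta_n)\to\infty$. Let $N_n=\lceil\gamma_n/\eta_n\rceil$, which we may assume increasing. Put $\delta_{N_n}=\eta_n$, and $\delta_N=N^{-1/2}$ for the other $N$. This sequence is mesoscopic. At $N=N_n$, the first term in Theorem~\ref{th:4} is at least $\theta\gamma_n$, whereas $\log(N\delta_N)\sim\log\gamma_n$. So the equivalence fails.

The exceptional numbers are the irrational points of $\bigcap_{n\ge1}\bigcup_{p,q}(\frac pq-\ee^{-nq},\frac pq)$, which form a dense $G_\delta$ set by Baire's theorem.
\end{proof}

\subsection{Several mesoscopic arcs}

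\begin{proof}[Proof of Corollary~\ref{cor:several}]
Proposition~\ref{prop:seq} applies with $M_N=1$ to every pair of endpoints. Indeed, one takes for $w_N$ the largest power of $N$ present in $u_N$ or $v_N$, or $w_N=0$ if there is none. The signs of $u_N$ and $v_N$ are eventually constant. Each argument $t_N$ of $L$ is either zero or of exact order $N^{-\gamma}$, so $L(t_N)/\log N$ tends to $1$ or to $\min(1,\gamma)$.

Thus $\Sigma/\log N$ converges for $\mathfrak S_N$, by \eqref{eq:cov}. The same holds for the wreath product, by \eqref{eq:Wpsi} applied to the differences of endpoints. The limiting diagonal entries are positive by Theorem~\ref{th:2}, and Theorem~\ref{th:1} gives the joint convergence.

If the endpoints of $I=(x_0,x_1]$ and $J=(y_0,y_1]$ all tend to the same irrational number $\alpha$, this computation gives, in both ensembles, the covariance
\[
\frac\theta{12}\sum_{r,s\in\{0,1\}}(-1)^{r+s}\log\min\Big(N,\frac1{|x_r-y_s|}\Big)+o(\log N).
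\]
This is the logarithmic structure found by Bourgade \cite{Bo} for Haar unitary matrices. For $I=(\alpha,\alpha+N^{-1/2}]$ and $J=(\alpha,\alpha+N^{-1/2}+N^{-\gamma}]$ with $\frac12<\gamma<1$, the correlation therefore tends to $\gamma$. Taking $\gamma=\frac23$ for even $N$ and $\gamma=\frac34$ for odd $N$ gives two arcs of equivalent lengths whose correlation has no limit.
\end{proof}

\end{document}
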